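# One Invariant for Fair and Efficient Chore Division among Three Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Murhekar and Qin proved that three agents with additive costs always have an allocation of indivisible chores that is envy-free up to one chore (EF1) and fractionally Pareto-optimal (fPO), and that one can be found in strongly polynomial time. We give a one-page proof of the full theorem. It checks a single loop invariant and uses no outside result. We also give short, self-contained proofs of the two other existence theorems in their paper.

## 1. Introduction

A set $M$ of $m$ chores is to be partitioned into bundles $X_i$, one for each agent. Agent $i$ has an additive cost function $d_i\ge 0$. We write $S+j$ for $S\cup\{j\}$ and $S-j$ for $S\setminus\{j\}$, and put
$$\hat d_i(S)=d_i(S)-\max_{j\in S}d_i(j),\qquad \hat d_i(\emptyset)=0 .$$

Agent $i$ *is EF1* if $\hat d_i(X_i)\le d_i(X_k)$ for all $k$, and the allocation is EF1 if every agent is. The allocation is *EFX* if $d_i(X_i-j)\le d_i(X_k)$ for all $i,k$ and all $j\in X_i$. It is *fPO* if no fractional allocation lowers some agent's cost without raising another's.

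The main theorem of Garg, Murhekar and Qin [3] is the following.

**Theorem 1.** *For three agents, an EF1 and fPO allocation exists and can be computed in strongly polynomial time.*

They also prove two companion results.

**Theorem 2.** *The same holds for any number of agents with at most two distinct cost functions.*

**Theorem 3.** *For three agents whose costs for single chores all lie in a common set of two positive values, an EFX and fPO allocation exists and can be computed in strongly polynomial time.*

### Previous proofs

Aziz, Caragiannis, Igarashi and Walsh [1] treated two agents. We know of three proofs that cover EF1 and fPO for three agents.

- The original proof [3] uses the market method of Barman, Krishnamurthy and Vaish [2]. It tracks a big, a middle and a least earner through six lemmas. It examines the ways in which these roles can change, and its last case looks back to earlier moments of the execution.
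- Garg, Murhekar and Qin [4] extend this analysis to three types of agents with entitlements.
- Mahara [6] proves existence for any number of agents. He perturbs the instance, applies the KKM lemma, and then runs a discrete reallocation algorithm. His polynomial-time result for a constant number of agents is stated for ordinary Pareto optimality, which is weaker than fPO.

The only previous proof of Theorem 3 that we know is in [3]. It uses eight procedures and about twenty lemmas. He and Tao [5] show that Theorem 3 fails for four or more agents.

### What is new

The statements above are known. Our contribution is the proofs.

For Theorem 1 we keep the plan of [3]: agent 1 starts with everything and gives chores away, while the other two agents trade with each other. Our transfers are adapted from theirs. The new ingredient is invariant (I) in Section 3. It says that agents 2 and 3 are EF1, and remain so when agent 1's costs are used on the right-hand side.

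The usual condition, EF1 with respect to prices, can break when one agent's prices fall. Invariant (I) survives every downward rescaling of agents 2 and 3. We can therefore stop as soon as agent 1 is EF1. This removes the big earner, the analysis of role changes, the final corrective transfer and the appeal to earlier states. No perturbation or fixed-point theorem is needed, and the algorithm uses $O(m^3)$ arithmetic operations.

Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 prove the companion results and are independent of Section 3.

## 2. Tight allocations

The function $\hat d_i$ is monotone under inclusion, and $\hat d_i(S+j)\le d_i(S)$ for every chore $j$.

Multiplying an agent's costs by a positive constant affects neither EF1 nor fPO, so we may rescale freely. For the current scaling, the *price* of a chore is $p(j)=\min_i d_i(j)$, and the price of a set is the sum of the prices of its chores. Chore $j$ is *tight for* agent $i$ if $d_i(j)=p(j)$. An allocation is *tight* if every chore is tight for its owner.

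A tight allocation minimizes the total cost over all fractional allocations. Hence **every tight allocation is fPO**.

For Theorems 1 and 2 we construct an EF1 allocation that is tight after rescaling. We may assume that all costs are positive. Indeed, a chore that costs some agent nothing can be set aside and given to that agent at the end. This preserves tightness, changes no $\hat d_i(X_i)$, and lowers no $d_i(X_k)$.

## 3. Proof of Theorem 1

### The algorithm

Start with $X=(M,\emptyset,\emptyset)$, and scale $d_2$ and $d_3$ up so that $X$ is tight. We never rescale $d_1$. **While agent 1 is not EF1**, perform the following round.

**Scale.** Scale $d_2$ and $d_3$ down by a common factor until a chore of $X_1$ is tight for one of these two agents. Then scale down the costs of the other one until a chore outside her bundle is tight for her. Either factor may be $1$.

**Move.** Name agents 2 and 3 as $\ell$ and $h$, so that $r:=p(X_\ell)\le p(X_h)$.

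- **(a)** If some chore of $X_1$ is tight for $\ell$, give one such chore to $\ell$.
- **(b)** Otherwise, by the scaling step, some $f\in X_1$ is tight for $h$ and some $g\in X_h$ is tight for $\ell$. The new bundle of $h$ is the first set in the chain
$$X_h-g\ \subset\ X_h-g+f\ \subset\ X_h+f$$
whose price exceeds $r$. (The last set has this property.) If the chosen set omits $g$, then $g$ goes to $\ell$. If it omits $f$, then $f$ stays with agent 1.

Each scaling stops at the first tie, and chores move only to agents for whom they are tight. So $X$ stays tight, and hence fPO.

### The invariant

We claim that at all times
$$\hat d_i(X_i)\ \le\ \min\{d_i(X_k),\ d_1(X_k)\}\qquad\text{for } i\in\{2,3\}\text{ and all }k. \tag{I}$$
In particular, agents 2 and 3 are always EF1, so the allocation is EF1 when the loop stops.

Initially the left side of (I) is $0$. Scaling $d_i$ down preserves both inequalities in (I). It remains to consider a move from $X$ to $Y$.

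Agent 1 is not EF1 in $X$, and she loses at most one chore. So for some $k\in\{2,3\}$,
$$p(Y_1)\ \ge\ \hat d_1(X_1)\ >\ d_1(X_k)\ \ge\ \max\{r,\ \hat d_h(X_h)\}. \tag{1}$$
The last step uses $d_1(X_k)\ge p(X_k)\ge r$ and (I).

We also have $Y_\ell\supseteq X_\ell$, and $p(Y_h)\ge r$ by construction. Thus every bundle of $Y$ has price at least $r$, and so costs every agent at least $r$. It follows that (I) holds in $Y$ for any agent $i$ with $\hat d_i(Y_i)\le r$.

This covers $\ell$, who gains at most one chore. It also covers $h$ if she gains $f$: then $Y_h$ is one chore more than its predecessor in the chain, which costs her at most $r$.

If $h$ gains nothing, then $\hat d_h(Y_h)\le \hat d_h(X_h)$. So (I) holds for her with $k=1$ by (1), with $k=\ell$ because $Y_\ell\supseteq X_\ell$, and with $k=h$ because $\hat d_h(Y_h)\le p(Y_h)$. This proves the claim.

### Running time

Agent 1 never gains a chore, so at most $m$ rounds change $X_1$. Call the other rounds *idle*.

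An idle round is of type (b) and only moves $g$ from $h$ to $\ell$. The chore $f$ remains in $X_1$. It is still tight for the same agent after the next scaling, because her cost for it cannot rise and cannot fall below $d_1(f)$. If the next round is also idle, this agent must again be $h$, since otherwise (a) would apply. So consecutive idle rounds all take chores from the same agent, and there are at most $m$ of them in a row.

Hence there are $O(m^2)$ rounds, each using $O(m)$ arithmetic operations and comparisons. After each scaling step, agents 2 and 3 are each linked to agent 1 by at most two equalities of the form $d_i(j)=d_k(j)$. So each cumulative scale factor is a product of at most two ratios of input costs, and all numbers have polynomial length. The algorithm is therefore strongly polynomial. ∎

## 4. Proof of Theorem 2

As in [3], we combine round robin with the two-agent sweep of [1]. We locate the stopping point directly.

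Suppose $n$ agents share a cost function $d$. Deal a set $S$ to them cyclically, in order of decreasing costs $s_1\ge s_2\ge\cdots$, where the list is padded with zeros. Put $\lambda(S)=s_n+s_{2n}+\cdots$. For every resulting bundle $T$ and every chore $j$,
$$\hat d(T)\ \le\ s_{n+1}+s_{2n+1}+\cdots\ \le\ \lambda(S-j)\ \le\ \lambda(S)\ \le\ d(T). \tag{2}$$
The two middle inequalities hold because the $t$-th largest cost in $S-j$ lies between $s_{t+1}$ and $s_t$. This settles the case of one cost function.

Now let there be two groups, with cost functions $d_1,d_2$ and corresponding functions $\lambda_1,\lambda_2$, and let $m\ge1$. Number the chores so that $\rho_j=d_2(j)/d_1(j)$ is nonincreasing. Let $X^t$ be the allocation that deals $\{1,\dots,t\}$ to the first group and the rest to the second. Put
$$A_t=\lambda_1(\{1,\dots,t\}),\qquad B_t=\lambda_2(\{t+1,\dots,m\}).$$

Take the least $t\ge1$ with $\rho_tA_t\ge B_t$. It exists because $B_m=0$. Then $\rho_tA_{t-1}\le B_{t-1}$: for $t>1$ this follows from minimality and $\rho_t\le\rho_{t-1}$, and for $t=1$ from $A_0=0$. Since $A_{t-1}\le A_t$ and $B_t\le B_{t-1}$, we get
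$$r:=\max\{\rho_tA_{t-1},\,B_t\}\ \le\ \min\{\rho_tA_t,\,B_{t-1}\}.$$

Multiply $d_1$ by $\rho_t$. Then $X^{t-1}$ and $X^t$ are both tight. By (2), in both of them every agent has $\hat d_i(X_i)\le r$. If $r=B_t$, every bundle of $X^t$ has price at least $r$. Otherwise, every bundle of $X^{t-1}$ does. So one of the two allocations is EF1 and fPO. Sorting and scanning find it in strongly polynomial time. ∎

## 5. Proof of Theorem 3

Like [3], we start from an allocation with nearly equal bundle sizes and repair it. An extremal choice of this allocation, together with an induction that removes chores that are cheap for everyone, leaves only two cases to repair.

Normalize the costs to lie in $\{1,\kappa\}$ with $\kappa>1$. A chore is *light* for an agent if it costs her $1$, and *heavy* otherwise. Two agents *agree* on a chore if it costs them the same. Unless we say otherwise, tightness refers to these unscaled costs. So in a tight allocation, a chore that is heavy for its owner is heavy for everyone.

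Let $H_i$ be the number of chores of $X_i$ that are heavy for $i$. Write $i\triangleright k$ if $d_i(X_i-j)>d_i(X_k)$ for some $j\in X_i$. An allocation is EFX exactly when there is no such pair. We use the following observation repeatedly.

> **(O)** If $|X_i|\le|X_k|+1$ and $i\triangleright k$, then $X_k$ contains fewer than $H_i$ chores that are heavy for $i$, and at least one chore that is light for $i$.

Indeed, $X_i-j$ is no larger than $X_k$ but costs $i$ more, so it has more chores that are heavy for $i$.

An allocation is *balanced* if its bundle sizes differ by at most one. It is *best* if, among balanced allocations, it minimizes $\sum_i H_i$ and, subject to that, $\sum_i H_i^2$.

The *transfer graph* of $X$ has an arc $i\to k$ of weight $d_k(j)/d_i(j)$ for each $j\in X_i$ and $k\ne i$. The weight of a walk is the product of the weights of its arcs.

**Lemma.** *Let $X$ be a best allocation.*

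1. *Every cycle of the transfer graph has weight at least $1$, and $X$ is fPO. If some balanced allocation is tight, then so is $X$.*
2. *Let $i\ne k$. If $f\in X_i$ is heavy for $i$ and $g\in X_k$ is light for $i$, then $k$ agrees with $i$ on $f$ and $g$, and $H_i\le H_k+1$.*
3. *If $b\triangleright c$, then $H_b=H_c+1$, and $b,c$ agree on $X_c$ and on $b$'s heavy chores. Exchanging a heavy chore of $b$ for a light chore of $c$, which we call a* flip, *gives another best allocation.*

*Proof.* (1) Passing chores around a cycle of weight below $1$ would preserve the sizes and lower $\sum H_i$. So there is no such cycle, and there is a least weight $\pi_k>0$ of a walk ending at $k$, the empty walk included. For $j\in X_i$ we have $\pi_k\le\pi_i\,d_k(j)/d_i(j)$. Thus $X$ is tight for the costs $d_i/\pi_i$, and so it is fPO. The last statement holds because the tight allocations are exactly those that minimize $\sum H_i$ over all allocations.

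(2) Exchanging $f$ and $g$ lowers $H_i$ by one, so it must raise $H_k$ by one. This gives the agreement. The exchange changes the sum of squares by $2(H_k-H_i+1)$, which must be nonnegative.

(3) By (O), $b$ owns a heavy chore and $X_c$ contains a chore that is light for $b$. By part 2, $c$ agrees with $b$ on all such chores. In particular, the $H_c$ heavy chores of $c$ are heavy for $b$. By (O) and part 2, $X_c$ has at most $H_b-1\le H_c$ chores that are heavy for $b$. So equality holds, and $b,c$ agree on $X_c$. A flip just interchanges $H_b$ and $H_c$. ∎

We prove the following by induction on $m$:

> *There is an EFX and fPO allocation. It can be chosen tight if some balanced allocation is tight.*

If some best allocation is EFX, as when $m=0$, part 1 of the lemma finishes the proof. Assume none is.

A *conflict* is a best allocation $X$ with the agents named $a,b,c$ so that $b\triangleright c$. It is *private* if every chore of $X_a$ is light for $a$ and heavy for $b$ and $c$.

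### Step 1. Removing chores that are light for everyone

Consider a conflict that is not private. The arcs of weight at most $1$ form a strongly connected graph. Indeed, a heavy chore of $b$ gives $b\to a$ and $b\to c$, a light chore of $c$ gives $c\to b$, and non-privacy gives an arc out of $a$. An arc of weight below $1$ would therefore lie on a cycle of weight below $1$. So there is no such arc, and $X$ is tight.

Suppose some chore $u$ is light for everyone. Pass chores along a path of weight-$1$ arcs from an agent with a largest bundle to the owner of $u$, and delete $u$. The result is a balanced tight allocation of $M-u$. By induction, $M-u$ has a tight EFX allocation. Add $u$ to a bundle of least price. Its owner envied nobody, and $u$ is a cheapest chore for her, so the result is tight and EFX.

We may thus assume the following.

> **(N)** In every non-private conflict, $X$ is tight and no chore is light for everyone. Consequently, each chore of $X_b\cup X_c$ on which $b$ and $c$ agree is heavy for $a$.

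### Step 2. Some conflict has $b$ and $c$ agreeing on $X_b\cup X_c$

Take any conflict, and suppose $b$ and $c$ disagree on some $e\in X_b\cup X_c$. By part 3, $e$ is a light chore of $b$. Flip to obtain a best allocation $Y$, and let $g$ be the chore that $b$ receives. By assumption, $Y$ is not EFX. We show that $c\triangleright a$ in $Y$ by excluding the other five pairs.

- Part 3 excludes $b\triangleright c$, because now $H_b<H_c$. It excludes $c\triangleright b$ because of $e$. So $a$ is involved, and by (O) the original conflict was not private.
- By (N), $g$ and all chores of $Y_c$ are heavy for $a$. So part 3 excludes $a\triangleright b$, and (O) excludes $a\triangleright c$.
- If $b\triangleright a$ in $Y$, then $X_a$ contains a chore that is light for $b$, and $H_b=H_a+2$ in $X$. This contradicts part 2.

Hence $c\triangleright a$. Suppose $c$ and $a$ disagreed on a chore of $Y_c\cup Y_a$. The same argument would then give $a\triangleright b$ after a second flip. But $b$ would still hold $g$, on which $a$ and $b$ disagree, contradicting part 3. So $Y$, with the agents renamed, is the required conflict.

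Fix such a conflict $X$, and put $q=H_c$, so that $H_b=q+1$. Agent $b$ has a light chore, since otherwise $d_b(X_b-j)=q\kappa\le d_b(X_c)$ for all $j\in X_b$. By (N), we also have:

> **(P)** Either all chores in $X_a$ are light for $a$, or all chores outside $X_a$ are heavy for $a$.

### Step 3. The repair

**Case A: every chore of $X_a$ is heavy for $b$ and $c$.** Then $d_b=d_c=:d$. Put $s=|X_a|$.

While $b\triangleright c$, move a light chore from $b$ to $c$. She has one, for the reason just given. Before each move $d(X_c)<d(X_b)-1$, so after it
$$d(X_c)-1<d(X_b)\le s\kappa=d(X_a).$$
At the end, therefore, $b$ and $c$ both satisfy the EFX condition. If $a$ does too, we stop.

We do stop here if the conflict is private and $X$ is tight. In that situation $d_a\ge d$ outside $X_a$. Both other bundles have $d$-cost at least the original $d(X_c)$, which is at least $s-1=d_a(X_a-j)$.

If we do not stop, then (O) and (P) show that $|X_b|$ has fallen below $s-1$. Return to the moment when $|X_b|=s-1$. Another move followed, so at that moment $d(X_c)<d(X_b)-1\le(s-2)\kappa$. Instead of making that move, give $c$ a chore of $X_a$ that is costliest for $a$.

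Now $X_b$ and $X_c$ each have exactly $q+1$ heavy chores, size at least $s-1$, and cost at most $(s-1)\kappa=d(X_a)$. Divide their light chores as evenly as possible, which preserves these three properties. Then $b$ and $c$ do not envy $a$, and by (O) they satisfy EFX towards each other. Statement (P) still holds, so by (O) agent $a$ satisfies EFX too.

It remains to check efficiency.

- If the conflict is private, the result is tight after multiplying $d_a$ by $\kappa$, so it is fPO. If in addition $X$ was tight, we only moved chores between the identical agents $b$ and $c$, so the result is tight without rescaling.
- If the conflict is not private, then $X$ was tight and $a$'s costliest chore is heavy for everyone. So the result is tight.

**Case B: some $g\in X_a$ is light for $b$ or $c$.** The conflict is not private. By (N), $g$ is light for $a$ and for exactly one of $b,c$, and all chores outside $X_a$ are heavy for $a$. Since $b$ and $c$ can swap bundles and names, assume that $g$ is light for $b$ and heavy for $c$. Part 2 gives $H_a\ge q$.

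Exchange $g$ for a heavy chore of $b$. The result $Y$ is balanced and tight, and has $H_b=H_c=q<H_a$. By (O), agents $b$ and $c$ satisfy EFX. The only chore outside $Y_a$ that is light for $a$ is $g$. So $Y$ is EFX unless $a\triangleright b$.

Suppose $a\triangleright b$. Since $d_a(Y_b)>(|Y_b|-1)\kappa$, we have $|Y_a|=|Y_b|+1$. Since $|Y_b|=|X_b|\ge q+2$, (O) gives $H_a>|Y_b|-1\ge q+1$. Move a heavy chore from $a$ to $c$, and a light chore from $c$ to $b$. The result is balanced and tight, with $H_b=q$ and $H_c=q+1\le H_a$.

Agent $b$ sees at least $q$ heavy chores in every bundle. Agent $c$ sees at least $q+1$, counting $g$ in the bundle of $b$. So both satisfy EFX by (O). Agent $a$ has a bundle of least size and sees only one light chore outside it, so she satisfies EFX as well. This completes the induction.

### Running time

There are only eight possible cost vectors for a chore. Up to interchanging identical chores there are thus $O(m^{16})$ allocations, so the best ones can be listed in polynomial time. (We make no attempt to optimize this.) Each level of the induction examines that list, makes $O(m)$ moves, and makes at most one recursive call. All costs compared have the form $x+y\kappa$ with integers $0\le x,y\le m$. The construction is therefore strongly polynomial. ∎
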